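\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\let \la=\lambda
\let \La=\Lambda
\let \e=\varepsilon
\let \si=\sigma
\let \om=\omega

\begin{document}
\title[Oscillatory singular integrals]
{On sharp $A_p$ bounds for oscillatory singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, for all $1<p<\infty$, the optimal $A_p$ exponent for the class of $L^2$-bounded oscillatory singular integrals with standard kernels and polynomial phases. We also obtain the sharp $A_p$ bound for the Bochner-Riesz operator at the critical index when $p\le 3/2$ or $p\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a real polynomial of degree at most $d$ on ${\mathbb R}^n\times{\mathbb R}^n$, and let $K$ be a standard kernel. Thus $|K(x,y)|\lesssim |x-y|^{-n}$ and, for some $0<\gamma\le 1$,
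$$
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim \frac{|x-x'|^{\gamma}}{|x-y|^{n+\gamma}}
$$
whenever $|x-y|>2|x-x'|$. We call
$$Tf(x)=\int e^{iP(x,y)}K(x,y)f(y)\,dy$$
an oscillatory singular integral if its truncations to $|x-y|>\e$ are bounded on $L^2$ uniformly in $\e>0$. All bounds for $T$ are understood as uniform bounds for these truncations. Our subject is the least $\alpha$ for which
\begin{equation}\label{main}
\|Tf\|_{L^p(w)}\lesssim [w]_{A_p}^{\alpha}\|f\|_{L^p(w)}\quad(1<p<\infty).
\end{equation}
Here $f_Q=\frac{1}{|Q|}\int_Qf$, $\si=w^{1-p'}$ and $[w]_{A_p}=\sup_Qw_Q(\si_Q)^{p-1}$.

There are two classical sources of such operators. F. Ricci and E.~Stein \cite{RiS} showed that $T$ is bounded on $L^p$ for every $P$ if $K$ is a smooth kernel of a Calder\'on-Zygmund operator. If the phase is a nondegenerate bilinear form, then no cancellation of $K$ at infinity is needed \cite{PS}. The Schr\"odinger group $e^{it\Delta}(1-\Delta)^{-n/2}$ leads to an operator of this second kind. For the weak type $(1,1)$ and for qualitative weighted estimates, see \cite{CC,CKS,Sa}.

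If $P=0$, the optimal exponent in (\ref{main}) is $\max(1,\frac{1}{p-1})$, by the $A_2$ theorem of T. Hyt\"onen \cite{H1}. Quantitative bounds for nonzero phases were obtained by M. Lacey and S. Spencer \cite{LS} and by B. Krause and M. Lacey \cite{KL}. They rest on sparse forms containing an $L^r$ average with $r>1$. The same is true of the known bounds for the Bochner-Riesz operator ${\mathcal B}$ at the critical index \cite{CCDO,LPRR}; see \cite{CWa} for recent work on such forms. To the best of our knowledge, the smallest exponent obtained in this way is
$$p'=\max\Big(1,\frac{1}{p-1}\Big)+\min\Big(1,\frac{1}{p-1}\Big),$$
and the optimal exponent was not known for any $p$, either for oscillatory singular integrals or for ${\mathcal B}$.

We show that the optimal exponent in (\ref{main}) for the class of all oscillatory singular integrals is
$$
\alpha_p=\max\Big\{1,\ \frac{1}{p-1},\ \frac1p+\min\Big(1,\frac{1}{p-1}\Big)\Big\}.
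$$
Hence the Calder\'on-Zygmund bound survives exactly when $p\le\frac{1+\sqrt5}{2}$ or $p\ge\frac{3+\sqrt5}{2}$, while $\alpha_2=3/2$. The exponent $\alpha_p$ is attained by the Schr\"odinger group. For ${\mathcal B}$ we obtain the exponent $\max(1,\frac{1}{p-1},\frac3p)$, which is optimal for $p\le 3/2$ and for $p\ge 3$. In the intermediate ranges our bounds improve the known ones also for ${\mathcal B}$ and for the Ricci-Stein subclass, but we do not know whether they are optimal for these operators.

The starting point is a device used by A. Lerner \cite{L}, following R.~Rahm and S. Spencer \cite{RS}, in the study of separated bump conditions. There the cubes of a sparse family are sorted both by the size of the averages of a weight and by the local characteristic $w_Q(\si_Q)^{p-1}$. Each level satisfies a packing condition with an absolute constant, and a logarithmic number of levels is absorbed by a power gain. We apply this sorting to a family that is not sparse, namely to the cubes on which $w$ is unevenly distributed, and it yields the Calder\'on-Zygmund bound for them. On the remaining cubes $w$ spreads out, and this allows us to use the oscillation.

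Section 2 reduces the problem to a sum over a tree of cubes. The auxiliary estimates are collected in Section 3, and the main theorem is stated and proved in Section 4. The examples showing its sharpness occupy Section 5. Section 6 deals with ${\mathcal B}$ and with the questions left open.

The constants implicit in $\lesssim$ and $\simeq$, as well as the positive constants $c$ and $C$, may change from line to line. They depend only on $n,d,p,\gamma$, the constants of $K$ and the $L^2$ bound of $T$. The side length of a cube $Q$ is $\ell(Q)$ and its center is $c(Q)$.

\section{Standard reductions}
The adjoint of an oscillatory singular integral is an operator of the same kind. Also, $[\si]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$ and $\alpha_{p'}=(p-1)\alpha_p$. Therefore, in proving the upper bound we assume that $p\ge 2$. Fix $w\in A_p$ and write
$$\|f\|=\|f\|_{L^p(w)},\quad W=[w]_{A_p},\quad S=W^{\frac{1}{p-1}}.$$
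Note that $1\le S\le W$ and $S^{1/p'}=W^{1/p}$. The bound to be proved is $W+W^{1/p}S$.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item Weights. By the sharp reverse H\"older inequality \cite{HP}, for every cube $Q$,
\begin{equation}\label{rh}
\frac{1}{\si(Q)}\int_Q|h|\si\le 2\big((|h|^r)_Q\big)^{1/r},\quad r=CS\ge 2.
\end{equation}
The same holds for $w$ with $r=CW$.

A family ${\mathcal S}$ of dyadic cubes is sparse if there are disjoint sets $E_Q\subset Q$ with $|E_Q|\simeq|Q|$. Equivalently \cite{LN}, $\sum_{Q\in{\mathcal S},Q\subseteq R}|Q|\lesssim|R|$ for all $R\in{\mathcal S}$. For such a family,
\begin{equation}\label{sp}
\Big\|\sum_{Q\in{\mathcal S}}|f|_Q\chi_Q\Big\|\lesssim \Big(\sup_{Q\in{\mathcal S}}w_Q\si_Q^{p-1}\Big)^{1/p}\big(W^{1/p'}+S^{1/p}\big)\|f\|.
\end{equation}
This is the mixed $A_p$-$A_\infty$ bound with the supremum restricted to ${\mathcal S}$ (see \cite{H2}). It follows from the testing characterization and the estimate of the testing constants quoted in \cite[Section 2]{L}, since the sums of $\si(Q)$ and $w(Q)$ over $Q\in{\mathcal S}$, $Q\subseteq R$, are at most $CS\si(R)$ and $CWw(R)$.

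\item Polynomials. For a real polynomial $\phi$ of degree at most $d$, set $\om_Q(\phi)=\sup_Q\phi-\inf_Q\phi$. By the equivalence of norms on polynomials,
\begin{equation}\label{p1}
\tau^d\om_Q(\phi)\lesssim\om_R(\phi)\lesssim\tau\om_Q(\phi)\quad\big(R\subseteq Q,\ \tau=\ell(R)/\ell(Q)\big).
\end{equation}
The van der Corput and sublevel set estimates (see \cite{CW,SW}) state that
\begin{equation}\label{p2}
|(e^{i\phi})_Q|\lesssim\om_Q(\phi)^{-1/d},\quad \frac{|\{x\in Q:|\phi(x)|\le\la\}|}{|Q|}\lesssim\Big(\frac{\la}{\om_Q(\phi)}\Big)^{1/d}.
\end{equation}
Divide $Q$ into equal cubes of side $\tau\ell(Q)$. On those that meet $\{|\phi|\le\la\}$ we have $|\phi|\le\la+C\tau\om_Q(\phi)$. Hence their total measure is at most
\begin{equation}\label{p3}
C\Big(\frac{\la}{\om_Q(\phi)}+\tau\Big)^{1/d}|Q|.
\end{equation}
For two cubes $Q$ and $R$ define
$$
\La(Q,R)=\sup_{y,y'\in R}\om_Q\big(P(\cdot,y)-P(\cdot,y')\big)=\sup_{x,x'\in Q}\om_R\big(P(x,\cdot)-P(x',\cdot)\big),
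$$
and let $\La(Q)=\La(Q,Q)$. Then $\La$ is increasing and satisfies (\ref{p1}) in each argument. If it vanishes, then $P(x,y)=P_1(x)+P_2(y)$ and the $A_2$ theorem applies. So we assume that $\La>0$.

\item The local part. Take a smooth radial $\eta$ supported in the unit ball and equal to $1$ for $|z|\le 1/2$. Let $T_j$ have the kernel
$$e^{iP(x,y)}K(x,y)\big(\eta(2^{-j}(x-y))-\eta(2^{1-j}(x-y))\big).$$
Sharp and smooth truncations differ by at most $CMf$, where $M$ is the Hardy-Littlewood maximal operator, and $\|Mf\|\lesssim S\|f\|$ by \cite{B}. Thus it suffices to estimate the sums $\sum_{j_1\le j\le j_2}T_jf$ for bounded $f$ with compact support. These sums are uniformly bounded on $L^2$, being averages of differences of sharp truncations. Fix $j_1,j_2$ and set $T_j=0$ for the other $j$.

Fix a dyadic lattice ${\mathscr D}$ in the sense of \cite{LN}, with side lengths $2^j$. The maximal cubes $R\in{\mathscr D}$ with $\La(3R)<1$ partition ${\mathbb R}^n$. Suppose that $R_1,R_2$ are two of them, $\ell(R_1)\le\ell(R_2)$, and $3R_1$ meets $3R_2$. Applying (\ref{p1}) to the triple of the parent of $R_1$ gives
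$$1\lesssim \frac{\ell(R_1)^2}{\ell(R_2)^2}\La(20R_2)\lesssim \frac{\ell(R_1)^2}{\ell(R_2)^2}.$$
Hence the cubes $3R$ have bounded overlap.

For each such $R$, the polynomial
$$\widetilde P(x,y)=P(x,y)-P(c(R),y)-P(x,c(R))+P(c(R),c(R))$$
satisfies $|\widetilde P|\lesssim 1$ and $|\nabla\widetilde P|\lesssim 1/\ell(R)$ on $4R\times 4R$. In the kernel of $\sum_{2^j\le\ell(R)}T_j$ replace $P$ by $\widetilde P$, which changes no norms. Then multiply it by $\zeta(x)\zeta(y)$, where $\zeta$ is a smooth cutoff with $\chi_{3R}\le\zeta\le\chi_{4R}$. The result is a Calder\'on-Zygmund operator with uniform constants. By \cite{H1},
$$
\Big\|\sum_R\chi_R\sum_{2^j\le\ell(R)}T_jf\Big\|^p\lesssim W^p\sum_R\|f\chi_{3R}\|^p\lesssim W^p\|f\|^p.
$$

\item The tree. What is left is the sum of the terms $T^Qf=\chi_RT_jf$, where $R\in{\mathscr D}$, $\ell(R)=2^j$, $Q=3R$ and $\La(Q)\ge 1$. The kernel $K^Q=e^{iP}k^Q$ of $T^Q$ is supported in $Q\times Q$, and
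\begin{equation}\label{ker}
|k^Q|\lesssim\frac{1}{|Q|},\quad |k^Q(x,y)-k^Q(x,y')|\lesssim\frac{1}{|Q|}\Big(\frac{|y-y'|}{\ell(Q)}\Big)^{\gamma}.
\end{equation}
The cubes $3R$ form $3^n$ dyadic lattices \cite{LN}. Let $b=b(n,d)$ be a large power of $2$, and split each lattice according to $j$ modulo $\log_2b$. It suffices to treat one of the resulting lattices, in which every cube has $b^n$ children. From now on all cubes belong to it, and $\widehat Q$ is the parent of $Q$. By (\ref{p1}), for large $b$,
\begin{equation}\label{lac}
\La(\widehat Q,R)\ge 2\cdot 6^d\La(Q,R).
\end{equation}

The finitely many cubes with $T^Qf\ne0$ lie in one cube $Q^*$. Set
$${\mathcal T}=\{Q\subseteq Q^*:\La(Q)\ge 1\},\quad \nu(Q)=\lfloor\log_2\La(Q)\rfloor.$$
The family ${\mathcal T}$ is finite. By (\ref{lac}), $\nu$ is strictly increasing with respect to inclusion, so cubes with equal $\nu(Q)$ are disjoint. The problem is reduced to showing that
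\begin{equation}\label{goal}
\Big\|\sum_{Q\in{\mathcal T}}T^Qf\Big\|\lesssim\big(W+W^{1/p}S\big)\|f\|.
\end{equation}
\end{list}

\section{Auxiliary propositions}
The first statement is a version of the usual $TT^*$ estimate from \cite{CC,RiS}.

\begin{prop}\label{thin}
For every $Q\in{\mathcal T}$, $x\in Q$ and integer $k\ge 0$ there is a set $V=V(Q,x,k)\subseteq Q$ such that
\begin{enumerate}
\item[(i)] $\big|\int K^Q(x,y)\overline{K^Q(x',y)}\,dy\big|\lesssim 2^{-ck}/|Q|$ for $x'\in Q\setminus V$;
\item[(ii)] if $R\in{\mathcal T}$, $R\subseteq Q$ and $\nu(R)\ge k$, then $V$ meets at most a quarter of the children of $R$;
\item[(iii)] $|V|\lesssim 2^{-c(\nu(Q)-k)}|Q|$.
\end{enumerate}
\end{prop}

\begin{proof}
Set
$$V=\{x'\in Q:\om_Q(P(x,\cdot)-P(x',\cdot))\le 2^k/b\}.$$
Let $x'\in Q\setminus V$ and $\la=\om_Q(P(x,\cdot)-P(x',\cdot))$. If $\la\le 1$, then (i) is trivial. Otherwise divide $Q$ into equal cubes of side $\tau\ell(Q)$ with $\tau\simeq\la^{-1/(2d)}$. On each of them replace $k^Q(x,\cdot)\overline{k^Q(x',\cdot)}$ by its value at the center. By (\ref{ker}), (\ref{p1}) and (\ref{p2}), the integral in (i) is at most $C(\tau^{\gamma}+(\tau^d\la)^{-1/d})/|Q|$. This gives (i).

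Given $R\subseteq Q$, choose $y,y'\in\overline R$ such that $\phi=P(\cdot,y)-P(\cdot,y')$ satisfies $\om_R(\phi)=\La(R)$. We have $|\phi-\phi(x)|\le 2^k/b$ on $V$. If $\nu(R)\ge k$, then by (\ref{p3}) the children of $R$ that meet $V$ have total measure at most $Cb^{-1/d}|R|$, where $C=C(n,d)$. This gives (ii) for large $b$. Taking $R=Q$ and using (\ref{p2}) gives (iii).
\end{proof}

Next we adapt to polynomials the Riesz product proof of the classical inequality for lacunary series (see \cite{R}).

\begin{prop}\label{rud}
Let $I$ be a cube, and let $\phi_1,\dots,\phi_J$ be real polynomials of degree at most $d$ with $\om_I(\phi_1)\ge 1$ and $\om_I(\phi_{k+1})\ge 6^d\om_I(\phi_k)$. Then, for $q\ge 2$ and $a_k\in{\mathbb C}$,
$$\Big(\frac{1}{|I|}\int_I\Big|\sum_ka_ke^{i\phi_k}\Big|^q\Big)^{1/q}\lesssim\sqrt q\,\Big(\sum_k|a_k|^2\Big)^{1/2}.$$
\end{prop}

\begin{proof}
Let $|z_k|\le 1$. The product $\prod_k(1+\operatorname{Re}(z_ke^{i\phi_k}))$ is a combination of the functions $\exp(i\sum_l\e_l\phi_l)$, $\e_l\in\{-1,0,1\}$, with coefficients of modulus at most $1$. There are fewer than $3^k$ terms whose last nonzero sign is $\e_k$. For each of them $\om_I(\sum_l\e_l\phi_l)\ge\frac45 6^{d(k-1)}$. By (\ref{p2}), the average of the product over $I$ is at most $1+C\sum_k3^k6^{-k}\lesssim 1$. Since $e^{st}\le(1+s\tanh t)\cosh t$ for $|s|\le 1$, it follows that
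$$\frac{1}{|I|}\int_I\exp\Big(\operatorname{Re}\sum_ka_ke^{i\phi_k}\Big)\lesssim\prod_k\cosh|a_k|\le\exp\Big(\frac12\sum_k|a_k|^2\Big).$$
Applied to real and imaginary multiples of $(a_k)$, this shows that the sum has Gaussian tails, and the moment bound follows.
\end{proof}

Call $Q\in{\mathcal T}$ \emph{flat} if $w(E)\le\frac34w(Q)$ whenever $E$ is a union of at most a quarter of the children of $Q$. Let ${\mathcal F}$ be the family of flat cubes, and let ${\mathcal N}={\mathcal T}\setminus{\mathcal F}$. The family ${\mathcal N}$ need not be sparse. We handle it by the double sorting of \cite{L}. Sorting by the local characteristic goes back to \cite{LPR}.

\begin{prop}\label{nf}
We have $\big\|\sum_{Q\in{\mathcal N}}|f|_Q\chi_Q\big\|\lesssim W\|f\|$.
\end{prop}

\begin{proof}
For every $Q$, the sum of $w_{Q'}^{1/2}|Q'|$ over its children is at most $w_Q^{1/2}|Q|$. If $Q\in{\mathcal N}$, there is a union $E$ of children with $|E|\le\frac14|Q|$ and $w(E)>\frac34w(Q)$. In this case the same sum is at most
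$$\big(w(E)|E|\big)^{1/2}+\big(w(Q\setminus E)|Q\setminus E|\big)^{1/2}\le\frac{\sqrt3}{2}w_Q^{1/2}|Q|.$$
By telescoping, for every cube $R$,
\begin{equation}\label{tel}
\sum_{Q\in{\mathcal N},Q\subseteq R}w_Q^{1/2}|Q|\le 8w_R^{1/2}|R|.
\end{equation}

For $a\ge 0$ let
$${\mathcal N}_a=\{Q\in{\mathcal N}:2^{-a-1}W<w_Q\si_Q^{p-1}\le 2^{-a}W\}.$$
We claim that ${\mathcal N}_a$ is sparse, uniformly in $a$. Fix $R\in{\mathcal N}_a$. By (\ref{tel}), the sum of $|Q|$ over the cubes $Q\in{\mathcal N}_a$ with $Q\subseteq R$ and $w_Q>w_R$ is at most $8|R|$. For $k\ge 1$ set
$${\mathcal G}_k=\{Q\in{\mathcal N}_a:Q\subseteq R,\ 2^{-k}w_R<w_Q\le 2^{1-k}w_R\},$$
and let $\{Q_j\}$ be the maximal cubes of ${\mathcal G}_k$. Since $Q_j,R\in{\mathcal N}_a$, we have $\si_{Q_j}^{p-1}\ge 2^{k-2}\si_R^{p-1}$. Applying (\ref{tel}) in each $Q_j$, we obtain
$$\sum_{Q\in{\mathcal G}_k}|Q|\lesssim\sum_j|Q_j|\lesssim\frac{2^{-k/(p-1)}}{\si_R}\sum_j\si(Q_j)\le 2^{-k/(p-1)}|R|.$$
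Summing over $k$ proves the claim. By (\ref{sp}), the family ${\mathcal N}_a$ contributes at most $C2^{-a/p}W\|f\|$, and it remains to sum over $a$.
\end{proof}

For $Q\in{\mathcal T}$ and an integer $t\ge 0$ define
$$N(Q,x)=\#\{R\in{\mathcal F}:x\in R\subseteq Q\},\quad Z_t(Q)=\{x\in Q:N(Q,x)>t\}.$$
Set $\kappa(Q)=w(Q)^{1/p}/|Q|$, so that
\begin{equation}\label{kap}
\kappa(Q)\si(Q)^{1/p'}\le W^{1/p}.
\end{equation}
The point of the next proposition is that the decay in $t$ is governed by $S$ and not by the larger constant $W$.

\begin{prop}\label{dec}
Let $g$ be supported in $Z_t(Q)$ with $\|g\|_{L^{p'}(\si)}\le 1$, and let $h(y)=\int K^Q(x,y)g(x)\,dx$. Then
\begin{equation}\label{l2}
(|h|^2)_Q\lesssim 2^{-ct}\kappa(Q)^2.
\end{equation}
Moreover, for every $J\ge 0$,
\begin{equation}\label{crude}
\sum_{Q\in{\mathcal T},\,\nu(Q)\ge J}\|\chi_{Z_t(Q)}T^Qf\|^p\lesssim W^22^{-ct/S-cJ/W}\|f\|^p.
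\end{equation}
\end{prop}

\begin{proof}
First let $g$ be supported in an arbitrary set $Z\subseteq Q$, with $\|g\|_{L^{p'}(\si)}\le 1$. Then $\int_E|g|\le w(E\cap Z)^{1/p}$ for every $E$. In particular, $|h|\lesssim\kappa(Q)$. Expanding $\int|h|^2$ and using Proposition \ref{thin}(i), we get for every $k\ge 0$
$$(|h|^2)_Q\lesssim\theta\kappa(Q)^2,\quad\theta=2^{-ck}+\sup_{x\in Q}\Big(\frac{w(Z\cap V(Q,x,k))}{w(Q)}\Big)^{1/p}.$$
These two bounds, (\ref{rh}) applied to $|h|^{p'}$, and (\ref{kap}) give $\|h\|_{L^{p'}(\si)}\lesssim W^{1/p}\theta^{c/S}$. By duality,
\begin{equation}\label{one}
\|\chi_ZT^Qf\|\lesssim W^{1/p}\theta^{c/S}\|f\chi_Q\|.
\end{equation}

Take $Z=Z_t(Q)$ and $k=\lfloor t/2\rfloor$. Fix $V=V(Q,x,k)$, and let ${\mathcal R}$ be the family of flat cubes $R\subseteq Q$ with $\nu(R)\ge k$ that meet $V$. A point lies in at most $k$ cubes of ${\mathcal T}$ with $\nu<k$. Hence each point of $Z\cap V$ lies in more than $k$ cubes of ${\mathcal R}$. If $R\in{\mathcal R}$, then the cubes of ${\mathcal R}$ strictly inside $R$ are contained in those children of $R$ that meet $V$. By Proposition \ref{thin}(ii) and flatness, their union has $w$-measure at most $\frac34w(R)$. Iterating, we obtain
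$$w(Z\cap V)\le(3/4)^kw(Q).$$
Thus $\theta\lesssim 2^{-ct}$. This proves (\ref{l2}), and also that
\begin{equation}\label{dt}
\|\chi_{Z_t(Q)}T^Qf\|\lesssim W^{1/p}2^{-ct/S}\|f\chi_Q\|.
\end{equation}

Now take $k=\lfloor\nu(Q)/2\rfloor$. By Proposition \ref{thin}(iii), $|V|\lesssim\la^{-2}|Q|$ with $\la=2^{c\nu(Q)}$. For $Z=\{x\in Q:w(x)\le\la w_Q\}$ we have $w(Z\cap V)\lesssim w(Q)/\la$. So (\ref{one}) holds with $\theta\lesssim 2^{-c\nu(Q)}$. Next, $|Q\setminus Z|\le|Q|/\la$, and (\ref{rh}) for $w$ gives $w(Q\setminus Z)\lesssim 2^{-c\nu(Q)/W}w(Q)$. Using $|T^Qf|\lesssim|f|_Q$ on $Q\setminus Z$, and $S\le W$, we arrive at
\begin{equation}\label{dn}
\|T^Qf\|\lesssim W^{1/p}2^{-c\nu(Q)/W}\|f\chi_Q\|.
\end{equation}
Take the geometric mean of (\ref{dt}) and (\ref{dn}), raise it to the power $p$, and sum first over the disjoint cubes with a given $\nu(Q)$. This yields (\ref{crude}).
\end{proof}

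Fix $m=\lceil C\log(2W)\rceil$, with $C$ so large that
\begin{equation}\label{m}
W^22^{-cm}\le 1\quad\text{and}\quad mW2^{-m/d}\lesssim 1,
\end{equation}
where $c$ is the constant in (\ref{crude}). Let ${\mathcal T}'=\{Q\in{\mathcal T}:\nu(Q)\le mW\}$. A point lies in at most $2mW$ cubes of ${\mathcal T}'$.

Define stopping cubes, starting from $Q^*$, as follows. The stopping children of a stopping cube $F$ are the maximal lattice cubes $F'\subset F$, not necessarily in ${\mathcal T}$, with $w_{F'}>4w_F$ or $\si_{F'}>4\si_F$. They occupy at most half of $F$, so the stopping cubes are sparse. Given $Q\in{\mathcal T}$, let $F$ be the smallest stopping cube containing $Q$. Denote by $G(Q)$ the union of the stopping children $F'$ of $F$ such that $F'\subset Q$ and $\ell(F')\ge b^{-m}\ell(Q)$.

The following estimate is obtained by the duality argument of \cite{CMP}.

\begin{prop}\label{st}
We have
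$$\Big\|\Big(\sum_{Q\in{\mathcal T}}|f|_Q^{p-1}\chi_{G(Q)}\Big)^{\frac{1}{p-1}}\Big\|\lesssim m^{\frac{1}{p-1}}S\|f\|.$$
\end{prop}

\begin{proof}
Let $g\ge 0$ and $\|g\|=1$. Set $H=(M_{\si}(f/\si))^{p-1}M_wg$, where $M_{\si}$ and $M_w$ are the weighted maximal operators of our lattice. Let $F'$ be one of the cubes forming $G(Q)$. Then $\si_Q\le 4\si_F$ and, by maximality, $w_{F'}\le 4b^nw_F$. Hence
$$|f|_Q^{p-1}\int_{F'}gw\le\si_Q^{p-1}w_{F'}|F'|\inf_{F'}H\lesssim W|F'|\inf_{F'}H.$$
Each $F'$ arises from at most $m$ cubes $Q$. By sparseness and the identity $\si^{1/p'}w^{1/p}=1$,
\begin{align*}
\sum_{Q\in{\mathcal T}}|f|_Q^{p-1}\int_{G(Q)}gw&\lesssim mW\int H\,dx\\
&\le mW\|M_{\si}(f/\si)\|_{L^p(\si)}^{p-1}\|M_wg\|\lesssim mW\|f\|^{p-1}.
\end{align*}
Taking the supremum over $g$ gives the statement.
\end{proof}

Let ${\mathcal I}$ be the family of maximal subcubes of $Q^*$ that are not in ${\mathcal T}$. Every $Q\in{\mathcal T}$ is a union of cubes from ${\mathcal I}$. By (\ref{p1}),
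\begin{equation}\label{bot}
\La(I)\simeq 1,\quad \ell(I)\lesssim 2^{-\nu(Q)/(2d)}\ell(Q)\quad(I\in{\mathcal I},\ I\subset Q\in{\mathcal T}).
\end{equation}
Outside the sets $G(Q)$, the factor $W^2$ in (\ref{crude}) can be lowered to $WS$. We need this in the following form.

\begin{prop}\label{lp}
Let $0<\e_1,\e_2\le 1$. Suppose that $f$ is supported in a set $E$ with $\si(E\cap I)\le\e_1\si(I)$ for all $I\in{\mathcal I}$. For $Q\in{\mathcal T}'$, let $U(Q)\subseteq Q$ be a union of cubes from ${\mathcal I}$ with $\si(U(Q))\le\e_2\si(Q)$. Then
$$\sum_{Q\in{\mathcal T}'}\|\chi_{Q\setminus G(Q)}T^Q(f\chi_{U(Q)})\|^p\lesssim W\big(1+\e_1^{1/2}\e_2S\big)\|f\|^p.$$
\end{prop}

\begin{proof}
Set $F^I(x)=\int_Ie^{iP(x,y)}f(y)\,dy$. Replace $k^Q(x,y)$ by $k^Q(x,c(I))$ for $y\in I$. By (\ref{ker}) and (\ref{bot}), for $x\in Q$,
$$|T^Q(f\chi_{U(Q)})(x)|\lesssim 2^{-c\nu(Q)}|f|_Q+\frac{1}{|Q|}\sum_{I\in{\mathcal I},I\subseteq U(Q)}|F^I(x)|.$$
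Since $|f|_Q^pw(Q)\le W\|f\chi_Q\|^p$, the first terms contribute at most $CW\|f\|^p$. By H\"older's inequality, the $p$-th power of the second term is at most
$$\e_2\frac{\si_Q^{p-1}}{|Q|}\sum_{I\in{\mathcal I},I\subset Q}\frac{|F^I(x)|^p}{\si(I)^{p-1}}.$$
Fix $I$ and normalize $f$ so that $\|f\chi_I\|\si(I)^{1/p'}=1$. Then $|F^I|\le 1$, and it suffices to show that
\begin{equation}\label{fix}
\sum_{Q\in{\mathcal T}',Q\supset I}\frac{\si_Q^{p-1}}{|Q|}\int_{Q\setminus G(Q)}|F^I|^2w\lesssim W\big(1+\e_1^{1/2}S\big).
\end{equation}

For $0\le l\le m$ define
$$X_l(Q)=\{x\in Q:\om_I(P(x,\cdot)-P(c(I),\cdot))\le 2^{-l}\La(Q,I)\},$$
so that $X_0(Q)=Q$. Choose $y,y'\in\overline I$ such that $\phi=P(\cdot,y)-P(\cdot,y')$ satisfies $\om_Q(\phi)=\La(Q,I)$. Then $|\phi-\phi(c(I))|\le 2^{-l}\om_Q(\phi)$ on $X_l(Q)$. By (\ref{p3}), the cubes $R\subset Q$ of side $b^{-m}\ell(Q)$ that meet $X_l(Q)\setminus G(Q)$ have total measure at most $C2^{-l/d}|Q|$. Let $F$ be the smallest stopping cube containing $Q$. None of these $R$ lies in a stopping child of $F$, since such a child would be part of $G(Q)$. Hence $w_R\le 4w_F$. Also $\si_Q\le 4\si_F$, and therefore
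\begin{equation}\label{sh}
\frac{\si_Q^{p-1}}{|Q|}w\big(X_l(Q)\setminus G(Q)\big)\lesssim 2^{-l/d}W.
\end{equation}
By (\ref{m}), the sets $X_m(Q)$ contribute at most $CW$ to (\ref{fix}).

Let $l<m$. Pick a point $x^Q$ in each nonempty set $X_l(Q)\setminus X_{l+1}(Q)$, and set $\phi^Q=P(x^Q,\cdot)-P(c(I),\cdot)$. Then
$$2^{-l-1}\La(Q,I)<\om_I(\phi^Q)\le 2^{-l}\La(Q,I).$$
By (\ref{lac}) and (\ref{bot}), Proposition \ref{rud} applies to the polynomials $\phi^Q$ once at most $C(1+l)$ of them are removed. Let $\Phi=\sum_Qa^Qe^{i\phi^Q}$ with $\sum_Q|a^Q|^2=1$. It follows that $((|\Phi|^q)_I)^{1/q}\lesssim\sqrt{q+l}$ for $q\ge 2$. By H\"older's inequality and (\ref{rh}),
\begin{align*}
\Big|\sum_Qa^QF^I(x^Q)\Big|&\le\int_{E\cap I}|f\Phi|\le\e_1^{\frac{1}{2p'}}\Big(\frac{1}{\si(I)}\int_I|\Phi|^{2p'}\si\Big)^{\frac{1}{2p'}}\\
&\lesssim\e_1^{1/4}\sqrt{S+l}.
\end{align*}
Since the coefficients and the points were arbitrary,
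$$\sum_{Q\in{\mathcal T}',Q\supset I}\ \sup_{X_l(Q)\setminus X_{l+1}(Q)}|F^I|^2\lesssim\e_1^{1/2}(1+l)S.$$
Combining this with (\ref{sh}) and summing over $l$ proves (\ref{fix}).
\end{proof}

\section{Main result}
\begin{theorem}\label{mr}
Let $1<p<\infty$, and define
$$
\alpha_p=\begin{cases}
\frac{1}{p-1},&1<p\le\frac{1+\sqrt5}{2},\\[2pt]
1+\frac1p,&\frac{1+\sqrt5}{2}\le p\le 2,\\[2pt]
\frac1p+\frac{1}{p-1},&2\le p\le\frac{3+\sqrt5}{2},\\[2pt]
1,&\frac{3+\sqrt5}{2}\le p<\infty.
\end{cases}
$$
Then, for every oscillatory singular integral $T$ and every $w\in A_p$,
$$\|T\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{\alpha_p}.$$
In every dimension there is an oscillatory singular integral with a quadratic phase for which $\alpha_p$ cannot be decreased for any $p$.
\end{theorem}

\begin{remark}
The constant depends on $P$ only through its degree and the $L^2$ bound of $T$. For the operators of Ricci and Stein it is therefore independent of the coefficients of $P$.
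\end{remark}

\begin{proof}[Proof of Theorem \ref{mr}]
The sharpness is proved in Section 5. For the upper bound we have to establish (\ref{goal}) for $p\ge 2$. Since $|T^Qf|\lesssim|f|_Q\chi_Q$, Proposition \ref{nf} takes care of the cubes from ${\mathcal N}$. It remains to show that
\begin{equation}\label{flat}
\Big\|\sum_{Q\in{\mathcal F}}T^Qf\Big\|\lesssim W^{1/p}S\|f\|.
\end{equation}

Let $L=\lceil S\rceil$. A flat cube $Q$ coincides with $Z_0(Q)$, so it is the disjoint union of the sets
$$Y_u(Q)=Z_{uL}(Q)\setminus Z_{(u+1)L}(Q)\quad(u=0,1,\dots).$$
Distinct flat cubes containing $x$ have distinct values of $N(Q,x)$. Hence
\begin{equation}\label{ov}
\sum_{Q\in{\mathcal F}}\chi_{Y_u(Q)}\le L.
\end{equation}
Since $L^{1/p'}\simeq W^{1/p}$, H\"older's inequality gives, for any functions $\psi^Q$,
\begin{equation}\label{hol}
\Big\|\sum_{Q\in{\mathcal F}}\chi_{Y_u(Q)}\psi^Q\Big\|\lesssim W^{1/p}\Big(\sum_{Q\in{\mathcal T}}\|\chi_{Z_{uL}(Q)}\psi^Q\|^p\Big)^{1/p}.
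\end{equation}

Write the sum in (\ref{flat}) as $\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{gather*}
\Sigma_1=\sum_{u\ge m}\sum_{Q\in{\mathcal F}}\chi_{Y_u(Q)}T^Qf,\qquad
\Sigma_2=\sum_{u<m}\sum_{Q\in{\mathcal F}}\chi_{Y_u(Q)\cap G(Q)}T^Qf,\\
\Sigma_3=\sum_{u<m}\sum_{Q\in{\mathcal F}}\chi_{Y_u(Q)\setminus G(Q)}T^Qf.
\end{gather*}
By (\ref{hol}), (\ref{crude}) and (\ref{m}),
$$\|\Sigma_1\|\lesssim W^{1/p}\sum_{u\ge m}(W^22^{-cu})^{1/p}\|f\|\lesssim W^{1/p}\|f\|.$$

By (\ref{ov}), at each point $\Sigma_2$ has at most $mL$ nonzero terms. Therefore,
$$|\Sigma_2|\lesssim(mL)^{1-\frac{1}{p-1}}\Big(\sum_{Q\in{\mathcal T}}|f|_Q^{p-1}\chi_{G(Q)}\Big)^{\frac{1}{p-1}}.$$
Apply Proposition \ref{st}. Since $m\simeq\log(2S)$ is absorbed by any positive power of $S$,
$$\|\Sigma_2\|\lesssim mS^{2-\frac{1}{p-1}}\|f\|\lesssim S^{2-\frac1p}\|f\|=W^{1/p}S\|f\|.$$

For $\Sigma_3$ we claim that, for every $u\ge 0$,
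\begin{equation}\label{cl}
\sum_{Q\in{\mathcal T}}\|\chi_{Z_{uL}(Q)\setminus G(Q)}T^Qf\|^p\lesssim W(1+2^{-cu}S)\|f\|^p.
\end{equation}
Given this, (\ref{hol}) yields
$$\|\Sigma_3\|\lesssim W^{2/p}(m+S^{1/p})\|f\|\lesssim W^{2/p}S^{1/p}\|f\|=W^{1/p}S\|f\|,$$
and (\ref{flat}) follows.

We turn to (\ref{cl}). By (\ref{crude}) with $J=mW$ and by (\ref{m}), the cubes outside ${\mathcal T}'$ contribute at most $C\|f\|^p$. For $u=0$ the claim now follows from Proposition \ref{lp} with $\e_1=\e_2=1$.

Let $u\ge 1$. For $Q\in{\mathcal T}'$ choose $g^Q$ supported in $Z_{uL}(Q)\setminus G(Q)$, with $\|g^Q\|_{L^{p'}(\si)}\le 1$, such that
$$\|\chi_{Z_{uL}(Q)\setminus G(Q)}T^Qf\|=\int g^QT^Qf=\int_Qfh^Q,$$
where $h^Q(y)=\int K^Q(x,y)g^Q(x)\,dx$. By (\ref{l2}), $(|h^Q|^2)_Q\lesssim\theta^8\kappa(Q)^2$ with $\theta=2^{-cuL}$. Let $U(Q)$ be the union of the cubes $I\in{\mathcal I}$, $I\subset Q$, for which $(|h^Q|^2)_I>\theta^4\kappa(Q)^2$, and let
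$$E=\bigcup_{I\in{\mathcal I}}\{y\in I:\si(y)>\si_I/\theta\}.$$
Then $|U(Q)|\lesssim\theta^4|Q|$ and $|E\cap I|\le\theta|I|$. By (\ref{rh}),
$$\si(U(Q))\lesssim 2^{-cu}\si(Q)\quad\text{and}\quad\si(E\cap I)\lesssim 2^{-cu}\si(I).$$

Split $\int_Qfh^Q$ into the integrals over $Q\cap E$, over $U(Q)\setminus E$, and over the rest of $Q$. In modulus, the first two are at most
$$\|\chi_{Q\setminus G(Q)}T^Q(f\chi_E)\|\quad\text{and}\quad\|\chi_{Q\setminus G(Q)}T^Q(f\chi_{E^c}\chi_{U(Q)})\|.$$
Apply Proposition \ref{lp} to $f\chi_E$ with $\e_1\lesssim 2^{-cu}$, $\e_2=1$, and to $f\chi_{E^c}$ with $\e_1=1$, $\e_2\lesssim 2^{-cu}$. In both cases the sum of the $p$-th powers is bounded by the right-hand side of (\ref{cl}).

Finally, if $I\subseteq Q\setminus U(Q)$, then, since $p'\le 2$,
$$\int_{I\setminus E}|h^Q|^{p'}\si\le\theta^{-1}\si(I)\big(\theta^2\kappa(Q)\big)^{p'}\le\si(I)\big(\theta\kappa(Q)\big)^{p'}.$$
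By (\ref{kap}), the third integral is at most $\theta W^{1/p}\|f\chi_Q\|$ in modulus. Since $\theta\le 2^{-cS}$ and $W=S^{p-1}$,
$$\theta^pW\sum_{Q\in{\mathcal T}'}\|f\chi_Q\|^p\le 2\theta^pmW^2\|f\|^p\lesssim\|f\|^p.$$
This proves (\ref{cl}), and with it the upper bound.
\end{proof}

\section{Sharpness of the exponent}
Fix $a>0$ and consider
\begin{equation}\label{ex}
Tf(x)=\int\frac{e^{i\pi|x-y|^2}}{(1+a|x-y|^2)^{n/2}}f(y)\,dy.
\end{equation}
This is an oscillatory singular integral. Indeed, its local part is dominated by $Mf$. The proof of Proposition \ref{thin} does not use $L^2$ boundedness, and together with Schur's test it gives $\|T^Q\|_{L^2\to L^2}\lesssim 2^{-c\nu(Q)}$, which is summable.

The kernel is symmetric, so $T$ has the same norm on $L^p(w)$ and on $L^{p'}(\si)$. Hence it suffices to show that (\ref{main}) forces $\alpha\ge\frac{1}{p-1}$ for all $p$, and $\alpha\ge\frac1p+\frac{1}{p-1}$ for $p\ge 2$.

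Let $\delta>0$ be small, $\rho=e^{1/\delta}$ and $\e=1/(20\rho)$. Note that $\e^{\delta}\simeq 1$. We test $T$ on functions $f=e^{-i\pi|y|^2}\si\chi_E$, for which $\|f\|^p=\si(E)$ and
\begin{equation}\label{test}
|Tf(x)|\ge\int_E\frac{\cos(2\pi x\cdot y)}{(1+a|x-y|^2)^{n/2}}\si(y)\,dy.
\end{equation}

\subsection{Power weights}\label{pw}
As in \cite{B}, take $w=|x|^{(n-\delta)(p-1)}$. Then $\si=|x|^{\delta-n}$ and $[w]_{A_p}\simeq\delta^{1-p}$. For $E=\{|y|<\e\}$ we have $\si(E)\simeq 1/\delta$. By (\ref{test}), $|Tf(x)|\gtrsim\delta^{-1}|x|^{-n}$ for $1\le|x|\le\rho$. Hence
$$\|Tf\|^p\gtrsim\delta^{-p}\int_{1\le|x|\le\rho}|x|^{-n-\delta(p-1)}dx\simeq\delta^{-p}\|f\|^p,$$
and so $\alpha\ge\frac{1}{p-1}$.

\subsection{Periodic weights}
Let $p\ge 2$. Set $X=4{\mathbb Z}^n$, $Y=X+(2,0,\dots,0)$, and
$$
u(x)=\max\big(1,\delta\operatorname{dist}(x,X)^{\delta-n}\big),\quad v(x)=\max\big(1,\operatorname{dist}(x,Y)^{\delta-n}\big).
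$$
Take $w=uv^{1-p}$. Both $u$ and $v$ have $A_1$ constants at most $C/\delta$. For small $\delta$, the sets $\{u\ne 1\}$ and $\{v\ne 1\}$ are at distance at least $1/2$. So on a cube $Q$ of diameter less than $1/2$ either $w=u$ or $w=v^{1-p}$, and $w_Q\si_Q^{p-1}\lesssim\delta^{1-p}$. For larger cubes, periodicity gives $w_Q\le u_Q\lesssim 1$ and $\si_Q\le v_Q\lesssim 1/\delta$. Thus $[w]_{A_p}\lesssim\delta^{1-p}$.

Let $D$ and $E$ be the $\e$-neighborhoods of $X\cap\{|x|\le\rho\}$ and $Y\cap\{|y|\le\rho\}$, respectively. Each ball forming $D$ has $w$-measure $\simeq 1$, and each ball forming $E$ has $\si$-measure $\simeq 1/\delta$. If $x\in D$ and $y\in E$, then $x\cdot y$ is within $1/6$ of an integer. By (\ref{test}), for $x\in D$,
$$|Tf(x)|\gtrsim\frac{1}{\delta}\sum_{y\in Y,\,|y|\le\rho}\frac{1}{(1+|x-y|)^n}\gtrsim\frac{\log\rho}{\delta}=\delta^{-2}.$$
Therefore $\|Tf\|\gtrsim\delta^{-2}\rho^{n/p}$, while $\|f\|\simeq\delta^{-1/p}\rho^{n/p}$. Letting $\delta\to 0$, we get $\alpha(p-1)\ge 2-\frac1p$, that is, $\alpha\ge\frac1p+\frac{1}{p-1}$. Theorem \ref{mr} is now fully proved.

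\subsection{The Schr\"odinger group}
Fix $t\ne 0$, and let $G$ be the kernel of $(1-\Delta)^{-n/2}$. The kernel of $e^{it\Delta}(1-\Delta)^{-n/2}$ is a constant multiple of
$$e^{\frac{i|x|^2}{4t}}\int e^{-\frac{ix\cdot y}{2t}}e^{\frac{i|y|^2}{4t}}G(y)\,dy.$$
The function $G$ has a logarithmic singularity at the origin and decays exponentially. So $(e^{i|y|^2/4t}-1)G(y)$ has integrable derivatives up to order $n+1$, and the last expression equals
$$e^{\frac{i|x|^2}{4t}}\Big(1+\frac{|x|^2}{4t^2}\Big)^{-n/2}+O\big((1+|x|)^{-n-1}\big).$$
Up to a dilation and complex conjugation, the main term is the kernel in (\ref{ex}). The error term gives an operator dominated by $M$, whose exponent $\frac{1}{p-1}$ is less than $\alpha_p$ for $p\ge 2$. Using duality for $p<2$, we conclude that the optimal $A_p$ exponent of $e^{it\Delta}(1-\Delta)^{-n/2}$ is $\alpha_p$ for all $1<p<\infty$.

\section{Remarks and complements}
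\subsection{The Bochner-Riesz operator at the critical index}
Let $n\ge 2$, and let ${\mathcal B}$ be the Fourier multiplier operator with symbol $(1-|\xi|^2)_+^{(n-1)/2}$. Its boundedness on $L^p(w)$ for $w\in A_p$ is due to X. Shi and Q. Sun \cite{SS}. The optimal exponent is known to lie between $\max(1,\frac{1}{p-1})$ \cite{LuPR} and $p'$ \cite{LPRR}.

\begin{theorem}\label{br}
For $1<p<\infty$ and $w\in A_p$,
$$\|{\mathcal B}\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{\max(1,\frac{1}{p-1},\frac3p)}.$$
The exponent is optimal for $p\le 3/2$ and for $p\ge 3$.
\end{theorem}

\begin{proof}
By duality, let $p\ge 2$. The kernel $k$ of ${\mathcal B}$ is real, radial and bounded, and for large $|x|$,
\begin{equation}\label{as}
k(x)=c_n|x|^{-n}\cos(2\pi|x|-\pi n/2)+O(|x|^{-n-1}).
\end{equation}
Convolution with $k\eta$ is dominated by $M$. For $j\ge 1$, let $T_j$ be the convolution with $k_j(x)=k(x)(\eta(2^{-j}x)-\eta(2^{1-j}x))$. We use the estimate of M. Christ \cite{C},
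\begin{equation}\label{chr}
|k_j*k_j(x)|\lesssim 2^{-jn}(1+|x|)^{-\frac{n-1}{2}}.
\end{equation}
To verify it, we may assume that $|x|\le 2^{j+1}$. Write $k_j*k_j$ as the inverse Fourier transform of the radial function $|\widehat{k_j}|^2$. For $|\xi|\le 1/2$, $\widehat{k_j}$ decays faster than any power of $2^{-j}$, since the symbol is smooth there. For $|\xi|>1/2$, use polar coordinates, the decay of the Fourier transform of the surface measure, and $\|k_j\|_{L^2}^2\lesssim 2^{-jn}$.

Build the operators $T^Q$ and the tree ${\mathcal T}$ as in Section 2, now with $\La(Q)=\ell(Q)$. Proposition \ref{thin} holds for the sets
$$V(Q,x,l)=\{x'\in Q:|x'-x|<2^l/b\}.$$
Indeed, (i) follows from (\ref{chr}), and (iii) is clear. Property (ii) holds for large $b$, because $V$ meets at most $3^n$ children of a cube of side at least $2^l$.

The proofs of Propositions \ref{nf} and \ref{dec} use only Proposition \ref{thin}, the size and support of $K^Q$, and the strict monotonicity of $\nu$. So they remain valid. By Proposition \ref{nf}, (\ref{hol}) and (\ref{crude}),
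$$\Big\|\sum_{Q\in{\mathcal T}}T^Qf\Big\|\lesssim\Big(W+W^{1/p}\sum_{u\ge 0}(W^22^{-cu})^{1/p}\Big)\|f\|\lesssim(W+W^{3/p})\|f\|.$$
The optimality follows from \cite{LuPR}. It can also be seen from (\ref{as}) and the example in Section \ref{pw}, with $f=\si\chi_E$.
\end{proof}

\subsection{What remains open}
The amplitude in (\ref{ex}) has no cancellation, and the periodic example relies on this. If $K$ is itself the kernel of a Calder\'on-Zygmund operator, as in \cite{KL,LS,RiS}, then Theorem \ref{mr} is optimal for $p\le\frac{1+\sqrt5}{2}$ and for $p\ge\frac{3+\sqrt5}{2}$, as the case $P=0$ shows. Between these values we do not know the optimal exponent for this subclass. Nor do we know it for ${\mathcal B}$ when $3/2<p<3$. In both cases the $A_2$ exponent is now confined to the interval $[1,3/2]$ instead of $[1,2]$.

\end{document}
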